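\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem,geometry}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\widetilde}

\title[Accessibility and transitivity in codimension one]{Accessibility and transitivity for partially hyperbolic diffeomorphisms of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider smooth volume preserving partially hyperbolic diffeomorphisms whose center bundle and one of whose strong bundles are one-dimensional, on closed manifolds of any dimension at least four. We show that such a map is accessible unless it has an $su$-torus or $E^s\oplus E^u$ is tangent to a minimal foliation. Without $su$-tori the map is therefore transitive. It is then also ergodic, except possibly when the strong bundles are jointly integrable and the center exponent vanishes almost everywhere.
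\end{abstract}

\maketitle

\section{Introduction}

Which conservative partially hyperbolic diffeomorphisms fail to be accessible, or ergodic? When the center is one-dimensional, accessibility is typical and implies ergodicity \cite{HHU1,BW}. Hertz, Hertz and Ures conjectured that in dimension three a non-ergodic map must have a torus tangent to $E^s\oplus E^u$ \cite{HHU2,CHHU}. Fenley and Potrie confirmed this for collapsed Anosov flows \cite{FP1}, and later in general through a classification theorem \cite{FP2}. See \cite{Fe,FU2} for recent accounts.

In higher dimensions no classification is available, and the known results assume a model or a special kind of dynamics. Hammerlindl describes the accessibility classes of AB-systems \cite{Ha}, and Feng and Ures treat maps without periodic points \cite{FU1}. A central difficulty is that the non-open accessibility classes might form a proper lamination with no compact leaf. As recounted in \cite[\S 3]{HHU2}, an announced proof that this never happens had a gap. It led to a question about Anosov maps of open manifolds, which was left open there even in codimension one; see also \cite{BD}.

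We exclude these laminations in every dimension in the codimension one case. This is the setting of the Franks--Newhouse theorem for Anosov diffeomorphisms. No assumption is made on the manifold, the isotopy class, or the integrability of the center. An \emph{$su$-torus} is an embedded hypersurface tangent to $E^s\oplus E^u$ and homeomorphic to a torus.

\begin{thmintro}\label{t.A}
Let $f$ be a $C^\infty$ volume preserving partially hyperbolic diffeomorphism of a closed connected manifold $M$ with $\dim M\ge 4$. Assume that $\dim E^c=1$ and that $E^s$ or $E^u$ is one-dimensional. Then exactly one of the following holds:
\begin{enumerate}
\item $f$ is accessible;
\item $f$ has an $su$-torus;
\item $E^s\oplus E^u$ is tangent to a foliation all of whose leaves are dense.
\end{enumerate}
\end{thmintro}

The product of a codimension one Anosov map with a circle rotation satisfies (ii). Suitable hyperbolic toral automorphisms satisfy (iii). Almost all of the work goes into the next statement.

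\begin{thmintro}\label{t.B}
For $f$ as in Theorem~\ref{t.A}, every nonempty closed invariant $su$-saturated set $\Lambda\ne M$ contains a periodic $su$-torus.
\end{thmintro}

\begin{corintro}\label{c.C}
Let $f$ be as in Theorem~\ref{t.A}, with no $su$-torus. Then every positive iterate of $f$ is transitive. If $E^s\oplus E^u$ is not integrable, then $f$ is a K-system. If it is integrable and the center exponent is nonzero on a set of positive volume, then $f$ is ergodic.
\end{corintro}

So the topological form of the conjecture holds in codimension one. We do not obtain the full measurable form: ergodicity is not proved here when (iii) holds and the center exponent vanishes almost everywhere. The proof does not apply in dimension three, since it needs stable leaves of dimension at least two.

Several ingredients have classical origins. Comparing the growth of unstable arcs goes back to Margulis, and underlies Hiraide's proof of the Franks--Newhouse theorem \cite{Hi}. The distortion estimates are those of Schwartz and Sacksteder \cite{Sc,Sa}, and the last step is a local discreteness argument of the kind used for circle actions \cite{DKN}. The use of volume to gain regularity in codimension one is familiar from Anosov flows \cite{Gh}. For other rigidity phenomena caused by joint integrability, see \cite{GS,LXZ}.

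\section{Background}

\subsection{Partially hyperbolic diffeomorphisms}
A diffeomorphism $f$ is \emph{partially hyperbolic} if it preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles such that, for some $\ell\geq 1$ and all unit vectors $v^\sigma\in E^\sigma_x$,
\[
\|Df^\ell v^s\|<\min\{1,\|Df^\ell v^c\|\},\qquad \max\{1,\|Df^\ell v^c\|\}<\|Df^\ell v^u\|.
\]
We write $W^s(x)$ and $W^u(x)$ for the strong leaves, and $W^\sigma_\rho(x)$ for their open balls of radius $\rho$. A set is \emph{$su$-saturated} if it is a union of stable leaves and also of unstable leaves. The minimal nonempty such sets are the \emph{accessibility classes}, and $f$ is \emph{accessible} if there is only one class.

\begin{theorem}[\cite{HHU1,Di}]\label{t.HHU}
If $\dim E^c=1$, the union $\Gamma(f)$ of the non-open accessibility classes is closed and invariant. These classes are the leaves of a lamination by $C^1$ hypersurfaces tangent to $E^s\oplus E^u$.
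\end{theorem}

\begin{theorem}\label{t.BW}
Let $f$ be $C^2$ and volume preserving, with $\dim E^c=1$.
\begin{enumerate}
\item If $f$ is accessible, it is a K-system. In any case, the Lebesgue density points of an invariant measurable set form an $su$-saturated set \cite{BW}.
\item If the center exponent is nonzero on a set of positive volume, some ergodic component agrees with a nonempty open set up to measure zero \cite{BDP}.
\end{enumerate}
\end{theorem}

We also use the Franks--Newhouse theorem \cite{Fr,Ne}: a closed connected manifold with an Anosov diffeomorphism of codimension one is homeomorphic to a torus.

\subsection{Foliations}
The following facts hold for continuous foliations of codimension one \cite{HH}.

\begin{theorem}\label{t.fol}
\begin{enumerate}
\item Suppose all leaves are simply connected. In the universal cover, each leaf is closed, separates, and meets any transverse arc at most once. The leaf space there is a one-manifold, and it is a line if it is Hausdorff.
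\item In a closed manifold, the union of the compact leaves is closed. If there is no compact leaf, there are finitely many minimal sets.
\end{enumerate}
\end{theorem}

Journ\'e's theorem \cite{Jo} concerns two transverse continuous foliations with uniformly $C^\infty$ leaves. A function that is uniformly $C^\infty$ along both is $C^\infty$, and its local $C^k$ norms are bounded in terms of the leafwise bounds and the two foliations. Writing the plaques of $\Gamma(f)$ as graphs, we see that they are uniformly $C^\infty$ when $f$ is $C^\infty$.

\subsection{Orientability assumptions}\label{ss.or}
Replacing $f$ by $f^{-1}$ if needed, we assume $\dim E^u=1$, so that $\dim E^s\ge2$. To prove Theorem~\ref{t.B} it suffices to find a compact periodic leaf of $\Gamma(f)$ in $\Lambda$, because such a leaf is a torus by Franks--Newhouse. For this purpose we may pass to finite covers and iterates. So we assume that $E^c$ and $E^u$ are oriented and that $Df$ preserves their orientations.

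Fix a smooth vector field $Y$ positively transverse to $E^s\oplus E^u$, with flow $\phi_t$. Define $a(x)>0$ by $Df(Y_x)\in a(x)Y_{f(x)}+E^s\oplus E^u$. After taking an iterate, at every point
\begin{gather}
\|Df|_{E^s}\|\le\tfrac14\min\{1,a\},\qquad \max\{1,a\}\le\tfrac14\|Df|_{E^u}\|,\label{e.ph}\\
a\,\|Df|_{E^u}\|\ge4.\label{e.vol}
\end{gather}
The last inequality holds because $f$ preserves volume and contracts $E^s$.

\section{Idea of the proof of Theorem \ref{t.B}}

Suppose $L$ is a non-compact leaf bordering a gap of $\Lambda$. Then $f$ acts on $L$ as an Anosov map with dense periodic points. The thickness $w$ of the gap is an integrable function on $L$.

Since $L$ is not compact, some orbit leaves to infinity as fast as possible. This has two consequences. The first is that the stable foliation of the universal cover of $L$ must branch. As stable leaves have dimension at least two, the branching produces a continuum $Z$ in a stable leaf. The sets $f^{-n}(Z)$ go to infinity in $L$ and overlap themselves only boundedly. So exponentially many backward orbits run into the thin part of the gap (\S\ref{s.leaf}).

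The second consequence is that $w$ is summable along the escaping orbit. From this we deduce that the holonomy of $\Lambda$ has Lipschitz distortion, like a $C^2$ map (\S\ref{s.reg}).

Because $f^{-n}(Z)$ is connected, the backward orbits can be joined to one another far out in the thin part. Lipschitz distortion then shows that $\Lambda$ looks the same around all of them, on transversals of a definite size. A Cantor set has too few approximate symmetries for this, unless the orbits pass through a bounded number of places. That is the contradiction (\S\ref{s.end}).

\section{Nearby leaves}

\subsection{Setup}\label{ss.setup}
The boundary of the set in Theorem~\ref{t.B} is nonempty, closed, invariant, $su$-saturated and nowhere dense. It is thus a sublamination of $\Gamma(f)$. From now on $\Lambda$ denotes a subset of this boundary which is minimal among nonempty closed invariant $su$-saturated sets. For $x\in\Lambda$ put
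\[
K_x=\{t\in\R:\phi_t(x)\in\Lambda\}.
\]
A \emph{gap} of $K_x$ is a bounded component of its complement. Since $K_x$ is nowhere dense, some leaf $L$ of $\Lambda$ is isolated on its positive side. Leaves always carry their intrinsic metric and topology. The next lemma is due to Hertz, Hertz and Ures \cite{HHU1,HHU2}; we recall the argument.

\begin{lemma}
The leaf $L$ is periodic, and periodic points are dense in $L$.
\end{lemma}
\begin{proof}
Let $x\in L$, and let $O$ be a small open set just above the plaque of $x$. Any center curve leaving a point of $O$ in the negative direction first meets $\Lambda$ in this plaque, near $x$. Choose $z\in O$ and a large $k$ with $f^k(z)\in O$. Take a center arc from $z$ to its first point $x'$ in $\Lambda$. Its image under $f^k$ is an arc of the same kind, so $x'$ and $f^k(x')$ both lie in the plaque near $x$. The Anosov closing lemma in $L$ gives a periodic point near $x$.
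\end{proof}

Let $k$ be the period of $L$. The set $\Lambda$ is a union of finitely many minimal sets for $f^k$, one of which contains $L$. We replace $f$ by $f^k$ and $\Lambda$ by that set. Thus $f(L)=L$.

\emph{We assume, seeking a contradiction, that $L$ is not compact.} Then $\Lambda$ has no isolated leaf. Otherwise minimality would make all leaves isolated, hence compact. So every $K_x$ is perfect and nowhere dense, and compactness of $\Lambda$ gives:
\begin{equation}\label{e.por}
\begin{gathered}
\text{for each $c>0$ there is $c'>0$ such that every $K_x$}\\
\text{has a gap of length at least $c'$ inside $[-c,c]$.}
\end{gathered}
\end{equation}

We multiply the metric by a large constant. Leafwise balls of any bounded radius used below are then plaques with local product structure. On them, the functions in \eqref{e.ph} vary by a factor at most $1.01$. The letter $C$ denotes constants that may change from line to line. We will use the standard fact that the derivatives of $f^n$ along $W^s_1(x)$, of any fixed positive order, are $O(2^{-n})$. The same holds for $f^{-n}$ along $W^u_1(x)$.

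\subsection{Separation functions}
For $x\in\Lambda$ and small $t\in K_x\setminus\{0\}$, the plaque of $\phi_t(x)$ is a graph $\{\phi_{\delta(y)}(y)\}$ over the plaque of $x$. The function $\delta=\delta_{x,t}$ does not vanish and has uniformly bounded $C^k$ norms. It tends to zero in $C^1$, uniformly, as $t\to0$. It is bounded away from zero when $t$ is.

Let $\delta_1=\delta_{f(x),t_1}$ describe the image plaque. In a chart of the leaf we can write
\[
f(\phi_\tau(y))=\phi_{\tau\alpha(y,\tau)}\bigl(f(y)+\tau\beta(y,\tau)\bigr),
\]
where $\alpha,\beta$ are uniformly smooth and $\alpha(y,0)=a(y)$. Hence $\delta_1(f(y)+\delta\beta)=\delta\alpha$, with $\alpha,\beta$ evaluated at $(y,\delta(y))$. This gives
\begin{equation}\label{e.q}
\delta_1\circ f=q\,\delta,\qquad q(y)=\alpha-\int_0^1D\delta_1\bigl(f(y)+s\delta\beta\bigr)\beta\,ds .
\end{equation}
The function $q$ has uniformly bounded $C^k$ norms. Fix $\eps>0$ so small that all this applies when $|t|\le\eps$, for one iterate in either direction, and that $q$ is within a factor $1.01$ of $a$.

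\begin{lemma}\label{l.harnack}
The derivatives of $\log|\delta_{x,t}|$ of each positive order are bounded independently of $x$ and $t$. Consequently $\|\delta_{x,t}\|_{C^k}\le C_k|t|$ and $\|\log q-\log a\|_{C^k}\le C_k|t|$.
\end{lemma}
\begin{proof}
Iterate the two plaques, obtaining $t_n,\delta_n,q_n$, until the first time that $|t_n|>\eps$. On $W^s_1(x)$,
\[
\log|\delta|=\log|\delta_n|\circ f^n-\sum_{j<n}\log q_j\circ f^j .
\]
The $j$-th summand has derivatives $O(2^{-j})$ along $W^s_1(x)$. If the iteration stops at time $n$, then $\delta_n$ is bounded away from zero, so the first term has bounded derivatives too.

If it never stops, \eqref{e.ph} shows that $\operatorname{diam}f^n(W^s_1(x))/|t_n|\to0$. As $\delta_n$ is uniformly Lipschitz, the oscillation of the first term tends to zero. So $\log|\delta|$ is given, up to a constant, by the infinite series, and the same bounds follow.

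The argument for $f^{-1}$ gives bounds along unstable leaves, and Journ\'e's theorem gives the first assertion. The others follow from it and \eqref{e.q}.
\end{proof}

A \emph{move} takes $x\in\Lambda$ to a point $x'$ which is either $f^{\pm1}(x)$ or a point of the same leaf at distance at most $1$. Following plaques, a move induces an increasing bijection $h$ from a neighborhood of $0$ in $K_x$ onto one in $K_{x'}$, of uniform size. It fixes $0$ and sends gaps to gaps. The \emph{slopes} of $h$ are the quotients $(h(t)-h(t'))/(t-t')$. By Lemma~\ref{l.harnack}, applied at $\phi_t(x)$, they lie in $[\Theta^{-1},\Theta]$ for a constant $\Theta$. A \emph{chain} is a finite sequence of moves.

\section{The boundary leaf}\label{s.leaf}

\subsection{Thickness}
For $x\in L$ let
\[
w(x)=\min\bigl\{\eps,\ \inf\{t>0:t\in K_x\}\bigr\}>0.
\]
A move changes $w$ by a factor at most $\Theta$, after enlarging $\Theta$ if necessary. When $w(x)$ is small, $(0,w(x))$ is a gap and $h(w(x))=w(x')$.

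The map $(x,t)\mapsto\phi_t(x)$ is injective on $\{x\in L,\ 0<t<w(x)\}$, and its Jacobian is bounded below. Hence $w$ is integrable on $L$. Fix a small $\eta>0$ and a maximal $\eta/2$-separated set $\cN\subset L$. The open balls $B(p,\eta)$, $p\in\cN$, cover $L$, and
\begin{equation}\label{e.sum}
\sum_{p\in\cN}w(p)<\infty .
\end{equation}

\subsection{Unstable arcs}
All arcs are nondegenerate, and $|I|$ denotes length. Two compact unstable arcs are \emph{holonomic} if some homeomorphism between them moves each point a bounded distance in its stable leaf. High iterates of holonomic arcs $I,I'$ are long and uniformly close, so
\begin{equation}\label{e.hol}
|f^k(I)|\le2|f^k(I')|\quad\text{for all large }k.
\end{equation}

\begin{lemma}\label{l.cover}
If $I\subset L$ is an open unstable arc, the open sets $W^s_1(f^j(I))$, $j\ge0$, cover $L$. For any compact unstable arcs $I,J\subset L$ there is $C$ such that $|f^k(J)|\le C|f^k(I)|$ for all large $k$.
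\end{lemma}
\begin{proof}
The arc $I$ crosses the stable leaf of some periodic point $p$, so its forward iterates accumulate on $W^u(p)$. They then cross the stable leaf of every periodic point near $p$. Since $L$ is connected and periodic points are dense, the iterates accumulate on the unstable leaves of all periodic points. This proves the first assertion.

By compactness, $J$ is a finite union of arcs holonomic to subarcs of finitely many $f^j(I)$. The second assertion follows from \eqref{e.hol}.
\end{proof}

\subsection{An escaping orbit}

\begin{lemma}\label{l.escape}
There is $y\in L$ with the following properties.
\begin{enumerate}
\item Every compact subset of $L$ is disjoint from $W^s(f^k(y))$ for all large $k$.
\item $\sum_{k\ge0}w(f^k(y))<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a bounded open unstable arc $I\subset L$ and put $U_i=\bigcup_{0\le j<i}W^s_1(f^j(I))$. These sets are open and bounded, and $f(U_i)\subset U_{i+1}$. So the compact sets
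\[
F_i=\{x\in\overline I:f^i(x)\notin U_i\}
\]
decrease. Suppose $F_i=\emptyset$. Then $f(U_i)\subset W^s_{1/2}(U_i)$, and by induction $f^m(U_i)\subset W^s_1(U_i)$ for all $m\geq0$. By Lemma~\ref{l.cover}, $L$ would be bounded, hence compact. Therefore there is a point $y\in\bigcap_iF_i$. It satisfies
\begin{equation}\label{e.miss}
W^s(f^k(y))\cap f^j(I)=\emptyset\qquad(0\le j<k),
\end{equation}
since an intersection would put $f^{k+m}(y)$ in $U_{k+m}$ for large $m$. Every compact set lies in some $U_i$, which gives (i).

Choose $j_0$ with $W^u_1(y)\subset U_{j_0}$. Suppose $f^i(y)$ and $f^k(y)$, with $i<k$, lie in one ball $B(p,\eta)$. Then $W^s(f^k(y))$ meets $W^u_1(f^i(y))\subset f^i(U_{j_0})$, and \eqref{e.miss} gives $k<i+j_0$. So each ball is visited at most $j_0$ times, and (ii) follows from \eqref{e.sum}.
\end{proof}

\subsection{Branching}
The \emph{ray} of a point is the positive half of its unstable leaf.

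\begin{lemma}\label{l.wall}
For a suitable orientation of $E^u$, there are a nontrivial continuum $Z$ in a stable leaf of $L$ and a compact unstable arc $J\subset L$ with the following property. Any finitely many disjoint compact arcs in the ray of a point of $Z$ are holonomic to disjoint subarcs of $J$. We may take $Z$ as small as we like.
\end{lemma}
\begin{proof}
Stable leaves are simply connected and have codimension one in $L$. So Theorem~\ref{t.fol}(i) applies in the universal cover $\wt L$, and deck transformations act freely on the stable leaf space.

The deck group is nontrivial. Indeed, let $p\ne p'$ be nearby periodic points. If $L$ were simply connected, $W^u(p)\cap W^s(p')$ would be a single point. This point would be periodic, hence equal to both $p$ and $p'$.

Suppose the leaf space is a line. A nontrivial deck transformation has a compact fundamental interval on it. Then finitely many compact unstable arcs meet every stable leaf of $L$, contrary to Lemma~\ref{l.escape}(i). So there are distinct stable leaves $W',W''$ in $\wt L$ that cannot be separated in the leaf space.

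Choose a third stable leaf $W$ that is joined to each of them by an unstable arc. Let $\Omega',\Omega''\subset W$ be the sets of points whose unstable leaves meet $W'$ and $W''$ respectively. These sets are open and nonempty. They are disjoint, because an unstable arc from $W'$ to $W''$ would cross a stable leaf separating the two. Thus $\partial\Omega'$ separates $W$, which is a Euclidean space of dimension at least two. A closed totally disconnected set cannot do so. Hence $\partial\Omega'$ contains arbitrarily small nontrivial continua; let $Z$ be one.

Let $J$ be an unstable arc from $W$ to $W'$, and orient $E^u$ so that $J$ is positive. Let $z\in Z$, and let $z'\neq z$ lie on its ray. This ray misses $W'$, since $z\notin\Omega'$. The rays of points of $\Omega'$ close to $z$ cross $W^s(z')$ before they reach $W'$. So $W^s(z')$ separates $W$ from $W'$, and it meets $J$ in exactly one point. This defines an injection of the ray into $J$ which is locally a stable holonomy. Projecting to $L$ finishes the proof.
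\end{proof}

\begin{proposition}\label{p.wall}
There is a probability measure $\nu$ on $Z$ such that:
\begin{enumerate}
\item $\nu(f^n(B))\le C4^{-n}$ for every unit ball $B\subset L$ and every $n\ge0$;
\item $\int w\circ f^{-n}\,d\nu\le C4^{-n}$ for every $n\geq0$;
\item if $\cN_n=\{p\in\cN:B(p,\eta)\cap f^{-n}(Z)\ne\emptyset\}$, then $\sum_{p\in\cN_n}w(p)\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $Z\subset W^s_\eta(z_0)$, and let $I_0$ be a short positive unstable arc starting at $z_0$. Its local holonomy images starting at the points of $W^s_2(z_0)$ are pairwise disjoint.

Suppose $x_1,\dots,x_m\in f^{-n}(Z)\cap B(p,\eta)$ lie on distinct local stable leaves, ordered by the orientation of $E^u$. The ray of $x_1$ crosses each of these local leaves. Apply $f^n$. The ray of $f^n(x_1)\in Z$ then contains $m$ distinct points of $W^s_2(z_0)$, and hence $m$ disjoint arcs holonomic to $I_0$. Lemma~\ref{l.wall} and \eqref{e.hol} give
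\[
m|f^k(I_0)|\le2|f^k(J)|\quad\text{for large }k.
\]
By Lemma~\ref{l.cover}, $m$ is bounded by a constant $N$ independent of $n$ and $p$. Therefore $Z\cap f^n(B(p,\eta))$ is covered by $N$ stable balls of radius $4^{-n}$.

Some coordinate function of the stable leaf maps $Z$ onto a nontrivial interval. Lift normalized Lebesgue measure on this interval by a Borel section, and call the result $\nu$. A stable ball of radius $\rho$ has $\nu$-measure at most $C\rho$. This proves (i), and (ii) follows from (i) and \eqref{e.sum}.

For (iii), fix $p\in\cN$. Choose a compact unstable arc $I_p$ such that the ray of every point of $B(p,\eta)$ contains an arc holonomic to $I_p$. If $p\in\cN_n$, the ray of some point of $Z$ contains an arc holonomic to $f^n(I_p)$. So for large $k$,
\[
4^n|f^k(I_p)|\le|f^{k+n}(I_p)|\le2|f^k(J)|\le C_p|f^k(I_p)|.
\]
Thus $p\in\cN_n$ for only finitely many $n$. Now use \eqref{e.sum}.
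\end{proof}

\section{Transverse regularity}\label{s.reg}

The purpose of this section is the following estimate. No bunching condition that would give it along stable leaves is assumed.

\begin{proposition}\label{p.lip}
There is $C$ such that, for every move and every small $r$, any two slopes of the induced map on $K_x\cap[-r,r]$ are within a factor $e^{Cr}$ of each other.
\end{proposition}

A \emph{triple} consists of $x\in\Lambda$ and two nonzero numbers $t,t'\in K_x$. Its \emph{size} is $r=\max\{|t|,|t'|\}$, which we assume is at most $\eps$. We associate to it the function
\[
R=\log|\delta_{x,t}|-\log|\delta_{x,t'}|
\]
on the plaque of $x$. Small triples can be carried along moves. We write $R_n$ and $r_n$ for the function and the size after $n$ iterates. By Lemma~\ref{l.harnack}, the derivatives of $R$ are uniformly bounded, and
\begin{equation}\label{e.R}
\|R_1\circ f-R\|_{C^k}\le C_k\,r .
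\end{equation}
We must show that $R$ oscillates by at most $Cr$ on the plaque.

\subsection{Two direct estimates}
Telescoping \eqref{e.R}, we obtain for $x'\in W^s_1(x)$
\begin{equation}\label{e.tel}
|R(x')-R(x)|\le C\sum_{n\ge0}r_n\dist(f^n(x),f^n(x')).
\end{equation}
Here the sum ends at the first $n$ with $r_n>\eps$, if there is one. The remainder $|R_n(f^n(x'))-R_n(f^n(x))|$ is at most $C\dist(f^n(x),f^n(x'))$. It therefore either tends to zero or is absorbed by the last term.

The analogous inequality holds on unstable leaves, with backward iterates. By \eqref{e.vol} its $n$-th term is at most $C2^{-n}r$. Hence
\begin{equation}\label{e.u}
|R(x')-R(x)|\le Cr\qquad\text{for all }x'\in W^u_1(x).
\end{equation}

\begin{lemma}\label{l.good}
There is a nonempty relatively open set $G\subset\Lambda$ with the following property. Each point of $G$ is at leafwise distance at most $1$ from a point $z$ such that, for every triple at $z$, the oscillation of $R$ on $W^s_1(z)$ is at most $Cr$. The constant does not depend on $z$.
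\end{lemma}
\begin{proof}
Let $y$ be a high iterate of the point in Lemma~\ref{l.escape}, and put $w_n=w(f^n(y))$. Then $\sigma=\sum_nw_n$ is as small as we wish. Let $t\in K_y$ with $|t|<w_0$, and let $t_n\in K_{f^n(y)}$ be its images. If $t\neq0$, then \eqref{e.R} gives
\[
\Bigl|\log\frac{|t_{n+1}|}{w_{n+1}}-\log\frac{|t_n|}{w_n}\Bigr|\le C\max\{|t_n|,w_n\}.
\]
By induction $|t_n|\le2w_n$ for all $n$, provided $\sigma$ is small.

The points $\phi_{t_n}(f^n(y))$ therefore form a pseudo-orbit whose jumps are leafwise and of size $O(\sigma)$. By leafwise shadowing there is a point $z$, close to $\phi_t(y)$ in its plaque, whose forward orbit stays $O(\sigma)$-close to that of $y$. For small $\sigma$ we get
\[
\prod_{j<n}a(f^j(z))\le1.01^n\prod_{j<n}a(f^j(y))\le1.01^{2n}\,\frac{w_n}{w_0}.
\]
So every triple at $z$ has $r_n\le C\,1.04^n r$, and \eqref{e.tel} gives the required bound. Let $G$ be a small neighborhood of $y$ in $\Lambda$.
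\end{proof}

\subsection{Propagation}
Fix an integer $D\geq2$ with $2^D>\Theta$. Let $[R]_x$ be the supremum on $W^s_1(x)$ of the derivatives of $R$ of orders $1,\dots,D$ along the stable leaf, taken in uniformly smooth charts.

\begin{lemma}\label{l.s}
There is $C$ such that $[R]_x\le Cr$ for every triple.
\end{lemma}
\begin{proof}
For $\tau>0$ let $A(\tau)$ be the supremum of $[R]_x/(r+\tau)$ over all triples. It is finite, and we must bound it independently of $\tau$. Suppose that $A_i=A(\tau_i)\to\infty$. Choose triples at points $x_i$, with functions $R^i$ and sizes $r^i$, such that
\begin{equation}\label{e.ext}
[R^i]_{x_i}\ge m_i/2,\qquad\text{where }m_i=A_i(r^i+\tau_i).
\end{equation}
The numbers $m_i$ are bounded, so $r^i\to0$. Also $r^i=o(m_i)$.

Carry these triples along chains of bounded length to points $z_i$, keeping the notation $R^i$. Their sizes change by a bounded factor, so $[R^i]_{z_i}\le Cm_i$. Call the sequence $(z_i)$ \emph{flat} if, for some fixed $\rho>0$, the oscillation of $R^i$ on $W^s_\rho(z_i)$ is $o(m_i)$.

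\begin{claim}
If $(z_i)$ is flat, then $[R^i]_{z_i}=o(m_i)$.
\end{claim}
By interpolation, the stable derivatives of $R^i$ at $z_i$ of orders $1,\dots,D-1$ are $o(m_i)$. Fix $k$. By \eqref{e.R}, the same holds for $R^i_k$ at $f^k(z_i)$. The definition of $A_i$ gives $[R^i_k]_{f^k(z_i)}\le C\Theta^km_i$ for large $i$, with $C$ independent of $k$. By Taylor's formula, for $1\le j\le D$ the $j$-th stable derivative of $R^i_k$ on $f^k(W^s_1(z_i))$ is at most
\[
C\Theta^k2^{-k(D-j)}m_i+o(m_i).
\]
When we differentiate $R^i_k\circ f^k$, this derivative is multiplied by $j$ derivatives of $f^k$, each of size $O(2^{-k})$. Using \eqref{e.R} again,
\[
\limsup_i\,[R^i]_{z_i}/m_i\le C(\Theta2^{-D})^k .
\]
Letting $k\to\infty$ proves the claim.

By the claim, a flat sequence is flat with $\rho=1$. Flatness is therefore preserved when each $z_i$ is moved inside $W^s_{1/2}(z_i)$. It is preserved by moves inside $W^u_{1/2}(z_i)$, by \eqref{e.u} and local product structure. It is preserved by $f^{\pm1}$, by \eqref{e.R}.

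The points of $\Lambda$ that cannot be joined to $G$ by such moves form a closed invariant $su$-saturated set, which is empty by minimality. By compactness a bounded number of moves suffices. So each $x_i$ is joined by boundedly many such moves to a point $z_i$ as in Lemma~\ref{l.good}. The sequence $(z_i)$ is flat, since $r^i=o(m_i)$. Hence $(x_i)$ is flat along a subsequence. The claim now contradicts \eqref{e.ext}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.lip}]
By \eqref{e.u} and Lemma~\ref{l.s}, the function $R$ of any triple oscillates by at most a constant times its size on the plaque. Take distinct $t,t',t''\in K_x\cap[-r,r]$, and consider the triple at $\phi_t(x)$ given by $t'-t$ and $t''-t$. The logarithm of the ratio of the slopes over $\{t,t'\}$ and $\{t,t''\}$ is the change in $R$ between $\phi_t(x)$ and $\phi_{h(t)}(x')$. This change is $O(r)$, using also \eqref{e.R} if the move is an iterate. Any two slopes are related by at most two such comparisons.
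\end{proof}

\section{Accessibility and ergodicity}\label{s.end}

\subsection{Chains in the thin part}
The \emph{weight} of a chain $x_0,\dots,x_m$ in $L$ is $\sigma=\sum_jw(x_j)$.

\begin{lemma}\label{l.chain}
There is $c>0$ with the following property. If $w(x_0)\le\rho\le c\,w(x_0)/\sigma$, then the map induced by the chain is defined on $K_{x_0}\cap[-\rho,\rho]$, and all its slopes there have the form
\[
\frac{w(x_m)}{w(x_0)}\exp\Bigl(O\Bigl(\frac{\sigma\rho}{w(x_0)}\Bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
The hypothesis forces $\sigma\le c$, so each move sends $w(x_j)$ to $w(x_{j+1})$. Suppose the composition of the first $j$ moves has slopes within a factor $2$ of $w(x_j)/w(x_0)$. Its image lies in $[-\rho_j,\rho_j]$, where $\rho_j=2\rho w(x_j)/w(x_0)$ satisfies $w(x_j)\le\rho_j\le2c$. By Proposition~\ref{p.lip}, the slopes of the next move there are within a factor $e^{C\rho_j}$ of $w(x_{j+1})/w(x_j)$. Since $\sum_j\rho_j=2\sigma\rho/w(x_0)\le2c$, the induction continues if $c$ is small, and it gives the estimate.
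\end{proof}

\subsection{Proof of Theorem \ref{t.B}}
For $y\in Z$ put $w_j(y)=w(f^{-j}(y))$. These numbers tend to zero by Proposition~\ref{p.wall}(iii). For an integer $d\geq1$, called a \emph{level}, let
\[
S_d(y)=e^d\sum_{j\,:\,w_j(y)<e^{-d}}w_j(y).
\]
By Proposition~\ref{p.wall}(ii), for every $\ell\ge1$,
\[
\sum_{d=1}^{\ell}\int S_d\,d\nu\le2\sum_{j\ge0}\int\min\{1,e^\ell w_j\}\,d\nu\le C_0\ell .
\]
Call $d$ \emph{good} if $\int S_d\,d\nu\le100C_0$. In that case the set $Z_d=\{S_d\le200C_0\}$ has $\nu(Z_d)\ge1/2$.

At most $\ell/100$ of the first $\ell$ levels are bad. So the number of good levels up to $\ell$, minus $0.9\ell$, tends to infinity. Let $d$ be a large integer at which this quantity exceeds all its earlier values. For every $1\le \ell\le d$, at most $\ell/10$ of the levels in $(d-\ell,d]$ are then bad. In particular $d$ is good, and
\begin{equation}\label{e.lag}
\text{if $10\le r\le0.6d$, then $d-r'$ is good for some integer $r'\in(r,\tfrac32r]$.}
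\end{equation}
The constants below do not depend on $d$.

Let $d'$ be a large good level and $y\in Z_{d'}$. Let $i$ be the least index such that $w_j(y)<e^{-d'}$ for all $j\ge i$, and set $x_{d'}(y)=f^{-i}(y)$. Since $w$ is bounded below on $Z$ and changes by a factor at most $\Theta$ at each step,
\begin{equation}\label{e.entry}
\Theta^{-1}e^{-d'}\le w(x_{d'}(y))<e^{-d'},\qquad i\ge d'/C .
\end{equation}

\begin{claim}\label{c.join}
If $d'\le d$ is a large good level, $y'\in Z_{d'}$ and $y\in Z_d$, then $x_{d'}(y')$ and $x_d(y)$ are joined by a chain of weight at most $Ce^{-d'}$.
\end{claim}
\begin{proof}
Follow both backward orbits to a common large time $-n$. These two parts have total weight at most $Ce^{-d'}$, by the definition of $Z_{d'}$ and $Z_d$. Since $f^{-n}(Z)$ is connected, the two endpoints are joined by a chain through distinct points of $\cN_n$. The weight of this last part tends to zero with $n$, by Proposition~\ref{p.wall}(iii).
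\end{proof}

Fix $y_0\in Z_d$ and put $x=x_d(y_0)$. We draw two conclusions from the claim.

\emph{Gaps at many scales.} Suppose $0\le r\le0.8d$ and $d-r$ is good. Apply Lemma~\ref{l.chain} to a chain from a point $x_{d-r}(y')$ to $x$. The induced map is defined at a fixed radius, and its slopes are comparable to $e^{-r}$. By \eqref{e.por}, there is a constant $C_1\geq1$ such that
\begin{equation}\label{e.gaps}
K_x\text{ has a gap of length at least }e^{-r}/C_1\text{ inside }[-C_1e^{-r},C_1e^{-r}].
\end{equation}

\emph{Many copies of $K_x$.} Fix finitely many points $p\in\Lambda$ such that every point of $\Lambda$ is within leafwise distance $1$ of some $\phi_\tau(p)$ with $|\tau|\le\eps$. For $y\in Z_d$, choose such a point $\hat x(y)=\phi_{\tau_y}(p_y)$ for $x_d(y)$. There is a chain of weight at most $Ce^{-d}$ from $x$ to $\hat x(y)$. Adding $\tau_y$ to the map it induces, we obtain
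\[
H_y:K_x\cap[-c_1,c_1]\to K_{p_y},
\]
where $c_1>0$ is a constant. This map sends gaps to gaps. Put $b_y=w(\hat x(y))/w(x)$, which lies in $[1/C,C]$. By Lemma~\ref{l.chain}, the slopes of $H_y$ lie in $[1/C,C]$, and
\begin{equation}\label{e.aff}
|H_y(t)-\tau_y-b_yt|\le C\rho^2\qquad\text{for }|t|\le\rho,\quad w(x)\le\rho\le c_1 .
\end{equation}

\begin{claim}\label{c.disc}
There is $\kappa>0$, independent of $d$, with the following property for large $d$. If $p_y=p_{y'}$, and both $\Delta\tau=|\tau_y-\tau_{y'}|$ and $\Delta b=|b_y-b_{y'}|$ are at most $\kappa$, then $\hat x(y)=\hat x(y')$.
\end{claim}
\begin{proof}
Let $r_*$ be a large constant. By \eqref{e.lag} there are integers $r_0<r_1<\dots<r_m$, with every $d-r_j$ good, such that
\[
r_*<r_0\le\tfrac32r_*,\qquad r_{j+1}\le\tfrac32r_j,\qquad 0.52d<r_m\le0.78d .
\]
Put $\rho_j=C_1e^{-r_j}$. Let $G_j\subset[-\rho_j,\rho_j]$ be the gap given by \eqref{e.gaps}. The gaps $H_y(G_j)$ and $H_{y'}(G_j)$ have length at least $2\gamma\rho_j$, for a constant $\gamma>0$. Suppose that
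\begin{equation}\label{e.ind}
\Delta\tau+\rho_j\Delta b\le\gamma\rho_j .
\end{equation}
By \eqref{e.aff}, corresponding endpoints of these two gaps differ by at most $\gamma\rho_j+C\rho_j^2$. This is less than $2\gamma\rho_j$ if $r_*$ is large. So the two gaps intersect. Being gaps of the same set, they coincide. Evaluating \eqref{e.aff} at the two endpoints of $G_j$, we find
\begin{equation}\label{e.gain}
\Delta b\le C\rho_j,\qquad\Delta\tau\le C\rho_j^2 .
\end{equation}
Since $\rho_j^2/\rho_{j+1}\le C_1e^{-r_*/2}$, this implies \eqref{e.ind} for $j+1$ when $r_*$ is large. Fix $r_*$, and then choose $\kappa$ so small that \eqref{e.ind} holds for $j=0$.

By induction \eqref{e.gain} holds for $j=m$, so $\Delta\tau\le Ce^{-1.04d}$. But $\tau_y$ and $\tau_{y'}$ are left endpoints of gaps of $K_{p_y}$ of length at least $e^{-d}/C$. For large $d$ they must be equal.
\end{proof}

The numbers $\tau_y$ and $b_y$ range over fixed bounded intervals. By Claim~\ref{c.disc}, the map $\hat x$ therefore takes at most $N_1$ values on $Z_d$, with $N_1$ independent of $d$. By \eqref{e.entry}, every $y\in Z_d$ has an iterate $f^{-i}(y)$, with $i\ge d/C$, in the closed unit ball about one of these values. Proposition~\ref{p.wall}(i) gives
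\[
\tfrac12\le\nu(Z_d)\le CN_1\sum_{i\ge d/C}4^{-i}.
\]
This is false for large $d$. Hence $L$ is compact, and Theorem~\ref{t.B} follows from \S\ref{ss.or}. \qed

\subsection{Proof of Theorem \ref{t.A}}
The alternatives exclude one another, since an $su$-torus is a compact non-open accessibility class. Suppose $f$ is not accessible and has no $su$-torus. Then $\Gamma(f)\ne\emptyset$ because $M$ is connected, and Theorem~\ref{t.B} gives $\Gamma(f)=M$. So $E^s\oplus E^u$ is tangent to a foliation.

Assume it has a compact leaf. The compact leaves form a closed invariant set by Theorem~\ref{t.fol}(ii), so all leaves are compact by Theorem~\ref{t.B}. Choose a leaf $N$ without holonomy that contains a recurrent point. For suitable large $k$, the leaf $f^k(N)$ is a graph over $N$ and is $C^1$-close to it. Compose $f^k|_N$ with the projection back to $N$. By the cone criterion, the result is an Anosov diffeomorphism of codimension one. So $N$ is an $su$-torus, a contradiction.

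Thus there is no compact leaf, and the foliation has finitely many minimal sets. Their union is closed and invariant, so it equals $M$ by Theorem~\ref{t.B}. As $M$ is connected, there is only one, and (iii) holds. \qed

\subsection{Proof of Corollary \ref{c.C}}
For transitivity we use Brin's argument \cite{Br}. Let $O$ be a nonempty open invariant set. If $x\in O$ is forward recurrent, each point of $W^s(x)$ has an iterate in $O$, so $W^s(x)\subset O$. Such points are dense in $O$. Hence $\overline O$ is a union of stable leaves, and likewise of unstable leaves. By Theorem~\ref{t.B}, $\overline O=M$. So $f$ is transitive, and the same applies to its iterates.

If $E^s\oplus E^u$ is not integrable, $f$ is accessible by Theorem~\ref{t.A}, and it is a K-system by Theorem~\ref{t.BW}(i).

In the last case of the corollary, alternative (iii) holds. By Theorem~\ref{t.BW}, the density points of some ergodic component form an $su$-saturated set with nonempty interior. Every leaf meets this interior, so every point of $M$ is a density point. The component therefore has full volume. \qed

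\begin{thebibliography}{HHU2}
\bibitem[BD]{BD} S. Ben Ovadia, J. DeWitt, \emph{Anosov diffeomorphisms of open surfaces}, arXiv:2407.16650.
\bibitem[Br]{Br} M. Brin, \emph{Topological transitivity of a certain class of dynamical systems, and flows of frames on manifolds of negative curvature}, Funct. Anal. Appl. 9 (1975).
\bibitem[BDP]{BDP} K. Burns, D. Dolgopyat, Ya. Pesin, \emph{Partial hyperbolicity, Lyapunov exponents and stable ergodicity}, J. Stat. Phys. 108 (2002).
\bibitem[BW]{BW} K. Burns, A. Wilkinson, \emph{On the ergodicity of partially hyperbolic systems}, Ann. of Math. 171 (2010).
\bibitem[CHHU]{CHHU} P. Carrasco, F. Rodriguez Hertz, J. Rodriguez Hertz, R. Ures, \emph{Partially hyperbolic dynamics in dimension three}, Ergodic Theory Dynam. Systems 38 (2018).
\bibitem[DKN]{DKN} B. Deroin, V. Kleptsyn, A. Navas, \emph{On the ergodic theory of free group actions by real-analytic circle diffeomorphisms}, Invent. Math. 212 (2018).
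\bibitem[Di]{Di} Ph. Didier, \emph{Stability of accessibility}, Ergodic Theory Dynam. Systems 23 (2003).
\bibitem[Fe]{Fe} Z. Feng, \emph{Transitive partially hyperbolic diffeomorphisms in dimension three}, arXiv:2512.24151.
\bibitem[FU1]{FU1} Z. Feng, R. Ures, \emph{Accessibility and central integrability in the absence of periodic points}, arXiv:2511.00853.
\bibitem[FU2]{FU2} Z. Feng, R. Ures, \emph{Accessibility of collapsed Anosov flows}, arXiv:2611.06210.
\bibitem[FP1]{FP1} S. Fenley, R. Potrie, \emph{Accessibility and ergodicity for collapsed Anosov flows}, arXiv:2103.14630.
\bibitem[FP2]{FP2} S. Fenley, R. Potrie, preprint on the classification of chain transitive partially hyperbolic diffeomorphisms of 3-manifolds (2025).
\bibitem[Fr]{Fr} J. Franks, \emph{Anosov diffeomorphisms}, Proc. Sympos. Pure Math. 14 (1970).
\bibitem[GS]{GS} S. Gan, Y. Shi, \emph{Rigidity of center Lyapunov exponents and $su$-integrability}, arXiv:1905.07896.
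\bibitem[Gh]{Gh} \'E. Ghys, \emph{Codimension one Anosov flows and suspensions}, Lecture Notes in Math. 1331 (1988).
\bibitem[Ha]{Ha} A. Hammerlindl, \emph{Ergodic components of partially hyperbolic systems}, Comment. Math. Helv. 92 (2017).
\bibitem[HH]{HH} G. Hector, U. Hirsch, \emph{Introduction to the geometry of foliations, Part B}, Vieweg, 1983.
\bibitem[Hi]{Hi} K. Hiraide, \emph{A simple proof of the Franks--Newhouse theorem on codimension-one Anosov diffeomorphisms}, Ergodic Theory Dynam. Systems 21 (2001).
\bibitem[HHU1]{HHU1} F. Rodriguez Hertz, M. A. Rodriguez Hertz, R. Ures, \emph{Accessibility and stable ergodicity for partially hyperbolic diffeomorphisms with 1D-center bundle}, Invent. Math. 172 (2008).
\bibitem[HHU2]{HHU2} F. Rodriguez Hertz, M. A. Rodriguez Hertz, R. Ures, \emph{Partial hyperbolicity and ergodicity in dimension three}, J. Mod. Dyn. 2 (2008); section numbers refer to arXiv:math/0611787.
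\bibitem[Jo]{Jo} J.-L. Journ\'e, \emph{A regularity lemma for functions of several variables}, Rev. Mat. Iberoamericana 4 (1988).
\bibitem[LXZ]{LXZ} M. Leguil, D. Xu, J. Zhang, \emph{Extremal distributions of partially hyperbolic systems: the Lipschitz threshold}, arXiv:2604.01100.
\bibitem[Ne]{Ne} S. Newhouse, \emph{On codimension one Anosov diffeomorphisms}, Amer. J. Math. 92 (1970).
\bibitem[Sa]{Sa} R. Sacksteder, \emph{Foliations and pseudogroups}, Amer. J. Math. 87 (1965).
\bibitem[Sc]{Sc} A. J. Schwartz, \emph{A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds}, Amer. J. Math. 85 (1963).
\end{thebibliography}

\end{document}
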